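\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\idty{{\leavevmode\rm 1\mkern -5.4mu I}}
\def\Cx{{\mathbb C}}
\def\Ir{{\mathbb Z}}
\def\ket#1{\vert #1\rangle}
\def\bra#1{\langle #1\vert}
\def\abs#1{\vert#1\vert}
\def\diag{\mathop{\rm diag}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\uu{{\uparrow\uparrow}}
\def\ud{{\uparrow\downarrow}}
\def\du{{\downarrow\uparrow}}
\def\dd{{\downarrow\downarrow}}
\def\papsection#1#2{\section*{Appendix~#1: #2}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{When a Bound Molecule Is a Quantum Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two particles which perform a quantum walk on the line and are bound by a contact interaction. In the known solvable examples the molecule is again a quantum walk, and it has been an open question whether this holds in general. We give a necessary and sufficient condition, valid for every free walk and every collision coin, together with the smallest coin dimension and step size of the molecule. For the standard two-state walks we obtain the dispersion relation in closed form for all collisions of identical particles, and we determine all Bose collisions which do not bind. The answer to the question is negative: two Hadamard Bosons with a non-zero collision phase always form a molecule, but this molecule is never a quantum walk. On the other hand, for an open set of collision coins it is a nearest neighbor walk with six internal states.
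\end{abstract}

\maketitle

A contact interaction can bind two particles in a discrete-time quantum walk. This was shown by Ahlbrecht et al.~\cite{molecules}, who solved the Hadamard walk for collisions with a single internal channel, called singlet collisions. Their molecule has the dispersion relation of a strictly local walk with two internal states, and they left open whether such a description exists for general interacting walks. In this paper we settle the question in one lattice dimension. The bound states always lie on an algebraic curve, and the molecule is a walk precisely if this curve has no poles and no complex quasi-energies at real momenta. We then solve the two-state walks for arbitrary collisions of identical particles. This shows exactly which Bose collisions bind, and that each answer to the question occurs on an open set of collision coins. For a pure collision phase we find the exact boundary between the two cases.

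The exact solutions obtained since \cite{molecules} mostly concern the singlet case. Bisio et al.~\cite{Thirring,Solutions} solved the problem of two Fermions for any value of the mass. Aleiner \cite{Aleiner} found the bound states of any number of particles in the corresponding integrable circuit, and these have been observed with superconducting qubits \cite{Morvan}. Their dispersion relations again have the one-particle form, which might suggest a general rule. Bosons, however, have three collision channels. The dynamics under general on-site interactions was explored in \cite{Mittal}. Recently Sengupta et al.~\cite{Sengupta} discussed the reduction of the collision coin to a $3\times3$ block for Bosons, and derived a secular equation for the pairs bound by a phase acting on equal spins. To our knowledge, neither a criterion nor a counterexample for the question of \cite{molecules} has been given.

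Our tools come from several sources. The elimination of internal loops is the Schur function technique, see e.g.\ \cite{Schur}. That homogeneous walks on the line are classified by their eigenvalue functions was shown by Saigo and Sako \cite{Saigo}. Our construction of a strictly local walk from its spectral curve carries over to the unit circle the trace form construction of Hanselka \cite[Sec.~7]{Hanselka}, who used it to recover the Hermitian determinantal representations of Dubrovin and Vinnikov. A related representation theorem for curves in the bidisk is due to Agler and McCarthy \cite{AM}.

\paragraph{Free Quantum Walks.---}\hspace{-1em}
A quantum walk on $\Ir$ with $d$ internal states is a $d\times d$ matrix of Laurent polynomials in $w=e^{ip}$, which is unitary for real momenta $p$. Here $w$ stands for a step to the right. The walk has neighborhood size $L$ if only the powers $w^l$ with $\abs l\leq L$ occur. Our explicit results concern the {\it two-state walks}
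\begin{equation}\label{free}
  W_1=\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}C,\qquad
  C=\begin{pmatrix}c&s\\-s&c\end{pmatrix},
\end{equation}
with $c,s>0$ and $c^2+s^2=1$. Every unitary $2\times2$ coin without zero entries is brought to this form by a shift of momentum, a global phase and conjugation with a diagonal unitary. None of these affects the questions studied here. The Hadamard walk has $c=s$.

\paragraph{Interacting Quantum Walks.---}\hspace{-1em}
For an arbitrary walk $W_1$ we use the two-particle step of \cite{molecules},
\begin{equation}\label{W2}
  W_\Gamma=(W_1\otimes W_1)\bigl(\idty-N+\Gamma N\bigr).
\end{equation}
Here $N$ projects onto equal positions, and the collision coin $\Gamma$ is a unitary on $\Cx^d\otimes\Cx^d$. If $\Gamma$ commutes with the particle exchange, we may restrict to Bosons or to Fermions. From now on $p$ is the conserved total momentum, and $W_\Gamma(w)$ is the operator of the relative motion.

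A {\it molecule state} is an eigenvector of $W_\Gamma(w)$ whose eigenvalue $z=e^{i\omega}$ is not an eigenvalue of the free pair at the same momentum. The proviso only removes flat bands of the free pair, in which the particles may be arbitrarily far apart. We write $M$ for the set of the pairs $(w,z)$ belonging to molecule states. The {\it molecule space} consists of the wave packets of such states, and $\Gamma$ {\it binds} if this space is not zero.

We say that {\it the molecule is a walk} if there are a quantum walk $V$ and an isometry from the molecule space into the Hilbert space of $V$, which commutes with translations and intertwines $W_\Gamma$ with $V$. The isometry need not be onto. Thus $V$ may have additional ``virtual'' branches, as it does already in \cite{molecules}. We allow any finite number of internal states and any finite neighborhood size.

\paragraph{Analysis: collisions as a reflection phase.---}\hspace{-1em}
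Consider two Bosons in the walk \eqref{free}. At a collision point the total coin is a unitary $3\times3$ matrix $G$, the restriction of $(C\otimes C)\Gamma$ to the symmetric states. We write it in the basis $\ket\uu$, $\ket\dd$, $(\ket\ud+\ket\du)/\sqrt2$. In the first two states the pair stays together, and in the eigenvalue equation these states only pick up the factors
\begin{equation}
  \alpha=w/z,\qquad \beta=1/(wz).
\end{equation}
They can therefore be eliminated. Define polynomials $q$ and $n$, of degree at most one in each of $\alpha$ and $\beta$, by
\begin{equation}\label{qn}
  \det\bigl(\idty-\diag(\alpha,\beta,y)\,G\bigr)=q-y\,n .
\end{equation}
A pair arriving at distance zero is then reflected with the amplitude $r=n/q=e^{i\varphi}$. For Fermions the collision is a phase $\gamma$ on the singlet, and we put $q=1$, $n=-\gamma$. The following is proved in Appendix~A.

\begin{theorem}\label{thm:disp}
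Let $\abs w=\abs z=1$ and $(\alpha,\beta)\neq(1,1)$. If $q=0$, then $z$ is an eigenvalue of $W_\Gamma(w)$. If $q\neq0$, it is an eigenvalue if and only if
\begin{equation}\label{disp}
\begin{split}
  &\cos\omega+s^2\cos(\omega-\varphi)=c^2\cos p\\
  &\text{and}\quad \sin\omega\,\sin(\omega-\varphi)>0,
\end{split}
\end{equation}
and in that case it is simple.
\end{theorem}

For $c=s$ and the constant $r=-\gamma$ this is the dispersion relation of \cite{molecules}, including its constraint. For Bosons $\varphi$ depends on $p$ and $\omega$. After clearing denominators, the first line of \eqref{disp} becomes $F=0$, where
\begin{equation}\label{F}
  F=s^2\alpha\beta\,n^2+\bigl(1+\alpha\beta-c^2(\alpha+\beta)\bigr)nq+s^2q^2 .
\end{equation}
At fixed momentum this is in general a polynomial of degree six in $1/z$. Its roots are of three kinds: bound states, virtual states, which lie on the unit circle but violate the constraint, and resonances, which lie off the circle.

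\paragraph{Collisions which do not bind.---}\hspace{-1em}
It was observed in \cite{molecules} that binding is typical. We can now list all the exceptions (Appendix~B). Let $J=\diag(1,1,-1)$.

\begin{theorem}\label{thm:bind}
Two Bosons in the walk \eqref{free} fail to bind if and only if
\begin{equation}\label{rankone}
  G=J\bigl(\idty-(1-e^{i\vartheta})\ket\chi\bra\chi\bigr)
\end{equation}
with $0<\vartheta<2\pi$ and a unit vector $\chi\in\Cx^3$, such that $\chi_3\neq0$ and
\begin{equation}\label{cone}
  c^2-\abs{\chi_3}^2\geq
  c\sqrt{\bigl(\abs{\chi_1}^2-\abs{\chi_2}^2\bigr)^2+s^2\cot^2\tfrac\vartheta2}\,.
\end{equation}
\end{theorem}

The exceptions form a five-dimensional set in the nine-dimensional group $U(3)$. The free walk has $\vartheta=\pi$ and $\chi=(s,-s,-\sqrt2c)/\sqrt2$, so it sits at the tip of the cone \eqref{cone}. As an example, suppose that colliding particles both use another coin of the form \eqref{free}, with parameter $c'$. Then they bind exactly if $c'>c$.

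\paragraph{Coin states of the molecule.---}\hspace{-1em}
We return to an arbitrary walk $W_1$ and an arbitrary $\Gamma$. In Appendix~C we show that $M$ lies on an algebraic curve. Let $P_1,P_2,\ldots$ be the finitely many irreducible polynomials in $(w,z)$ which vanish at infinitely many points of $M$. Let $\mu_j$ be the largest eigenvalue multiplicity that occurs at infinitely many zeros of $P_j$ in $M$. Dividing $\prod_jP_j^{\mu_j}$ by its leading coefficient in $z$, we get the {\it molecule polynomial}
\begin{equation}\label{P}
  P(w,z)=z^m+a_1(w)z^{m-1}+\dots+a_m(w),
\end{equation}
whose coefficients are rational functions.

\begin{theorem}\label{thm:crit}
For every walk on the line and every collision coin, the molecule is a walk if and only if

(i) all $a_k$ are Laurent polynomials, and

(ii) for $\abs w=1$ all roots of $P(w,\cdot)$ have modulus one.

\noindent In that case the smallest possible number of internal states is $m$. The smallest possible neighborhood size is the least integer $L$ such that each $a_k$ contains only powers $w^l$ with $\abs l\leq kL$. A single walk attains both minima.
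\end{theorem}

The reason for necessity is that a walk which contains a piece of an irreducible curve must contain all of it. Hence one resonance on the curve of the bound states excludes every walk. For sufficiency we construct the walk in Appendix~D.

\paragraph{Bosons with a collision phase.---}\hspace{-1em}
The simplest interaction is a phase $\Gamma=e^{ig}\idty$, independent of the internal states. For Fermions this is the singlet case. For Bosons the outcome is different (Appendix~E).

\begin{theorem}\label{thm:phase}
Let $\Gamma=e^{ig}\idty$ with $0<\abs g\leq\pi$, and put $\sigma=\abs{\sin\frac g2}$, $\tau=\cos\frac g2$. Two Bosons in the walk \eqref{free} always bind. The molecule is a walk if and only if
\begin{equation}\label{astroid}
  c<\sigma\leq s\quad\text{and}\quad
  (c^2\sigma)^{2/3}+(s^2\tau)^{2/3}\leq s^{2/3}.
\end{equation}
It is then a nearest neighbor walk with six internal states, and fewer states do not suffice. If \eqref{astroid} fails and $\sigma<s$, the molecule is not a walk even if jumps of unbounded length with exponentially decaying amplitudes are admitted.
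\end{theorem}

For $c\geq s$ the region \eqref{astroid} is empty. So {\it the molecule of two Hadamard Bosons is not a quantum walk for any non-zero collision phase}, and for $\abs g<\pi/2$ exponential tails do not help. A point inside the region is $c^2=1/10$, $g=\pi/2$, because $0.005^{1/3}+0.405^{1/3}<0.172+0.74<0.9^{1/3}$.

Neither answer depends on fine tuning, as we show in Appendix~F. The next statement holds for each of the walks \eqref{free}, including the Hadamard walk.

\begin{theorem}\label{thm:gen}
For all $G$ outside a closed null set in $U(3)$, the Bose molecule is a walk if and only if the polynomial \eqref{F} has no resonance at any real momentum. It is then a nearest neighbor walk with six, and no fewer, internal states. Each of the two alternatives holds on a non-empty open subset of $U(3)$.
\end{theorem}

\paragraph{Prospects for experiments.---}\hspace{-1em}
The Cs atoms of the experiment \cite{Karski} are Bosons, and so they fall under the three-channel theory unless two of the channels are suppressed, as proposed in \cite{molecules}. Collision coins can also be simulated by a single photon walking in two dimensions \cite{Schreiber}. In such a setting the threshold at $c'=c$ would be a simple test of Theorem~\ref{thm:bind}. Our negative results concern an exact description of the molecule at all times. They do not exclude approximate descriptions over the finite duration of an experiment. All results are for one lattice dimension, which is used in the proof that $M$ is algebraic.

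\papsection A{The eigenvalue equation}
Here we prove Theorem~\ref{thm:disp}. We abbreviate
\[
  \zeta=1/z,\quad \theta=\omega-\varphi,\quad f=\cos\omega-c^2\cos p,
\]
so that $\alpha\beta=\zeta^2$. The parity of $x_1-x_2$ is conserved, and pairs at odd distance move freely. At even distance we use $x=(x_1-x_2)/2\in\Ir$ and Fourier transform in the center of mass. Let $\psi'(x)$ be the result of applying the coin at $x$ to $\psi(x)$. The eigenvalue equation is
\begin{equation}\label{eig}
\begin{aligned}
  \psi_\uu(x)&=\alpha\psi'_\uu(x),& z\psi_\ud(x+1)&=\psi'_\ud(x),\\
  \psi_\dd(x)&=\beta\psi'_\dd(x),& z\psi_\du(x-1)&=\psi'_\du(x).
\end{aligned}
\end{equation}

Consider first $x=0$. Let $A$ be the upper $2\times2$ block of $G$, so that $q=\det(\idty-\diag(\alpha,\beta)A)$. If $q=0$, some non-zero vector in the span of $\ket\uu,\ket\dd$ is fixed by $\diag(\alpha,\beta)A$. Since $A$ preserves its norm and $G$ is unitary, $G$ does not couple it to the third state. It is thus an eigenvector supported at $x=0$. If $q\neq0$, the equations on the left of \eqref{eig} determine $\psi_\uu(0)$ and $\psi_\dd(0)$. The Schur complement formula for \eqref{qn} then gives
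\begin{equation}\label{bc}
  \psi'_\ud(0)=r\,\psi_\du(0).
\end{equation}
For Fermions $\psi_\ud(0)=-\psi_\du(0)$, so \eqref{bc} holds with $r=-\gamma$.

For a unitary $3\times3$ matrix $U$ one has $\det(\idty-U)=-\det U\,\overline{\det(\idty-U)}$. In the Bose case this gives $n=\alpha\beta\,\overline q\det G$ for $\abs\alpha=\abs\beta=1$. Hence $\abs r=1$, and
\begin{equation}\label{Phi}
  F=8\zeta^3\Phi\det G,\qquad
  \Phi=\tfrac14\abs q^2\bigl(f+s^2\cos\theta\bigr).
\end{equation}
The function $\Phi$ extends by zero to the points with $q=0$ as a real trigonometric polynomial.

At $x\neq0$ the matrix $G$ is replaced by
\begin{equation}\label{G0}
  G_0=\begin{pmatrix}c^2&s^2&\sqrt2cs\\ s^2&c^2&-\sqrt2cs\\
       -\sqrt2cs&\sqrt2cs&c^2-s^2\end{pmatrix}.
\end{equation}
Its polynomials are $q_0=2\zeta Q$ and $n_0=2\zeta\overline Q$, with
\begin{equation}\label{Q}
  Q=u+is^2\sin\omega,\qquad u=c^2(\cos\omega-\cos p).
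\end{equation}
Note that $Q=0$ only at $(\alpha,\beta)=(1,1)$. After eliminating $\uu$ and $\dd$, the symmetric combination of $\ud$ and $\du$ is multiplied by $\overline Q/Q$, and the antisymmetric one by $\det C=1$. Therefore
\[
  \psi'_\ud=t\psi_\ud+\rho\psi_\du,\qquad \psi'_\du=\rho\psi_\ud+t\psi_\du,
\]
where $t=u/Q$ and $\rho=-is^2\sin\omega/Q$. By exchange symmetry it suffices to solve the equations for $x\geq0$.

Let $u\neq0$. The vector $(\psi'_\ud(x),\psi_\du(x))$ is propagated from $x-1$ to $x$ by the matrix
\[
  \mathcal T=\frac1t\begin{pmatrix}\zeta\overline Q/Q&z\rho\\-\zeta\rho&z\end{pmatrix},
\]
which satisfies
\begin{equation}\label{trace}
  \det\mathcal T=1,\quad
  \bigl(\tfrac12\tr\mathcal T\bigr)^2-1=\frac{(s^4-f^2)\sin^2\omega}{u^2}.
\end{equation}
By \eqref{bc}, a square summable solution exists if and only if $(r,1)$ is an eigenvector of $\mathcal T$ with an eigenvalue $v$ of modulus less than one. The solution is then unique up to a factor. For $\sin\omega=0$ we have $\mathcal T=z\idty$, and there is none. Otherwise the eigenvector condition reads
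\[
  \zeta\overline Q-zQ=is^2\sin\omega\,(z/r+\zeta r),
\]
which is $f+s^2\cos\theta=0$. In that case $u=-s^2(\cos\theta+\cos\omega)$, and
\[
  v=\frac{z-\zeta\rho r}t=\frac{1+\cos(\theta+\omega)}{\cos\theta+\cos\omega}
   =\frac{\cos\frac12(\theta+\omega)}{\cos\frac12(\theta-\omega)}.
\]
So $\abs v<1$ is equivalent to $\sin\theta\sin\omega>0$.

Let $u=0$, i.e., $\omega=\pm p$, where now $\sin\omega\neq0$. Then $t=0$ and $\rho=-1$. For $x\geq1$ the equations give $z\psi_\du(x)=\zeta\psi_\du(x)$, so these amplitudes vanish. The remaining equation has a non-zero solution, unique up to a factor, exactly if
\begin{equation}\label{line}
  r=-z^2 .
\end{equation}
This means $\cos\theta=-\cos\omega$ and $\sin\theta=\sin\omega$, which is \eqref{disp} for $u=0$. Theorem~\ref{thm:disp} is proved.

We record three consequences. First, the same equations without a defect have no square summable solution for $(\alpha,\beta)\neq(1,1)$. So the eigenvectors found are molecule states, and odd distances contribute none. Second, $M$ is invariant under $(w,z)\mapsto(-w,-z)$. Third, for $\abs f<s^2$ the free equations have no plane wave solution, by \eqref{trace} and the case $u=0$. The interaction has finite rank, so an eigenvalue with $\abs f<s^2$ is isolated and of finite multiplicity. It therefore {\it persists} for all nearby $w$ \cite[Ch.~IV]{Kato}, and $\Gamma$ binds. This applies to all solutions of \eqref{disp}, and to all eigenvalues with $\omega=\pm p$ and $\sin p\neq0$.

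\papsection B{Collisions without molecules}
The proof of Theorem~\ref{thm:bind} starts on the line $\omega=p$, $0<p<\pi$. There $\alpha=1$, and $\beta$ runs once through the unit circle without the point $1$. If $G_{11}=1$, then $q$ vanishes on the whole line, and $\Gamma$ binds. Let $G_{11}\neq1$. By \eqref{line}, the eigenvalues on the line are given by the zeros of $\Pi(\beta)=q+\beta n$. This includes the case $q=0$, in which also $n=0$. Eliminating the first state leaves the matrix
\[
  G'_{jk}=G_{jk}+\frac{G_{j1}G_{1k}}{1-G_{11}},\qquad j,k\in\{2,3\}.
\]
It is unitary, since for each $b\in\Cx^2$ there is an $a\in\Cx$ with $G(a,b)=(a,G'b)$. From \eqref{qn},
\begin{equation}\label{Pi}
  \Pi(\beta)=(1-G_{11})\det\bigl(\idty-\beta\diag(1,-1)\,G'\bigr).
\end{equation}
So both zeros of $\Pi$ lie on the unit circle. If $\Gamma$ does not bind, both must equal $1$, and hence $G'=\diag(1,-1)$. This says that $G-J$ has rank one. Since $JG$ is unitary, we get \eqref{rankone}.

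Now let $G$ have the form \eqref{rankone}. If $\chi_1$, $\chi_2$ or $\chi_3$ vanishes, then $G_{11}=1$, $G_{22}=1$, or $A$ is unitary, respectively. In each case $q$ has a zero with $\abs z=1$ for every $w$, so $\Gamma$ binds. This agrees with the theorem, because for $\chi_1\chi_2=0$ the inequality \eqref{cone} reads $c^2-\abs{\chi_3}^2\geq c(1-\abs{\chi_3}^2)$, which is false.

Assume then that all $\chi_j\neq0$. With $\lambda=1-e^{i\vartheta}$ and $(d_1,d_2,d_3)=(\alpha,\beta,-y)$,
\begin{equation}\label{detrank}
  q-yn=\prod_j(1-d_j)\Bigl(1+\lambda\sum_j\frac{\abs{\chi_j}^2d_j}{1-d_j}\Bigr).
\end{equation}
In particular $\Pi=\lambda\abs{\chi_1}^2(1-\beta)^2$. So there is no eigenvalue with $\alpha=1\neq\beta$, and likewise none with $\beta=1\neq\alpha$. Off these lines $q+n=\lambda\abs{\chi_3}^2(1-\alpha)(1-\beta)\neq0$, so that $q\neq0$ and $r\neq-1$. We may thus use the real coordinates
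\[
  X=\cot\frac{\omega-p}2,\quad Y=\cot\frac{\omega+p}2,\quad Z=\tan\frac\varphi2,
\]
and $\Sigma=X+Y$, $\Delta=X-Y$, $\Lambda=2c^2Z-s^2\Sigma$. The numbers $\cos\omega$, $\sin\omega$, $\cos p$ are proportional to $XY-1$, $\Sigma$, $XY+1$, with a common factor. Hence the first line of \eqref{disp} becomes
\[
  c^2Z^2-s^2\Sigma Z+1-s^2XY=0.
\]
Given this, $\sin\omega\sin\theta$ is a positive multiple of $-\Sigma\Lambda$. Completing the square, we find that \eqref{disp} is equivalent to
\begin{equation}\label{hyp}
  \Lambda=-s\,{\rm sgn}(\Sigma)\sqrt{\Sigma^2-\Sigma_0^2},\qquad\abs\Sigma>\Sigma_0,
\end{equation}
where $\Sigma_0=c\sqrt{\Delta^2+4/s^2}$.

On the other hand, \eqref{detrank} vanishes at $y=1/r$. Using $d/(1-d)=-\frac12-\frac i2\cot\frac\epsilon2$ for $d=e^{-i\epsilon}$, we get
\[
  \abs{\chi_3}^2Z=\abs{\chi_1}^2X+\abs{\chi_2}^2Y-\cot\tfrac\vartheta2 .
\]
With $b=\abs{\chi_1}^2-\abs{\chi_2}^2$ this is
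\[
  \abs{\chi_3}^2\Lambda=(c^2-\abs{\chi_3}^2)\Sigma+c^2\bigl(b\Delta-2\cot\tfrac\vartheta2\bigr).
\]
Fix $\Delta$. The slope of $\Lambda$ as a function of $\Sigma$ exceeds $-s^2$, while the right hand side of \eqref{hyp} has slope less than $-s$. So their difference increases with slope at least $s-s^2>0$ on each of the two half lines. Consequently \eqref{hyp} has no solution exactly if $\Lambda\geq0$ at $\Sigma_0$ and $\Lambda\leq0$ at $-\Sigma_0$. Therefore $\Gamma$ fails to bind if and only if
\[
  (c^2-\abs{\chi_3}^2)\sqrt{\Delta^2+4/s^2}\geq c\,\bigl|b\Delta-2\cot\tfrac\vartheta2\bigr|
\]
for all real $\Delta$. The expression between the bars is the scalar product of $(\Delta,2/s)$ with $(b,-s\cot\frac\vartheta2)$. Taking the supremum over $\Delta$ gives \eqref{cone}.

\papsection C{The molecule curve}
In this appendix $W_1$ and $\Gamma$ are arbitrary. Let $M_k\subset M$ be the set of points at which the eigenvalue has multiplicity at least $k$. We first show that $M_k$ is semialgebraic.

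Use the coordinate $x=x_1-x_2$ and Fourier transform in $x_2$. Then $W_\Gamma(w)$ is a band matrix whose entries are Laurent polynomials in $w$. For large $\abs x$ it agrees with the free operator, whose symbol we call $W(w,v)$. The point $z$ is not a free eigenvalue exactly if $E(v)=\det(W(w,v)-z)$ is not the zero polynomial, which is a semialgebraic condition.

Assume this, and let $\psi$ be an eigenvector. Multiplying by the adjugate matrix, we see that for large $\abs x$ each component of $\psi$ satisfies the scalar recurrence with characteristic polynomial $E$. Only the decaying solutions of this recurrence can occur. Using their companion matrices, we can write
\begin{equation}\label{tails}
  \psi\bigl(\pm(R+j)\bigr)=C_\pm A_\pm^jb_\pm,\qquad j\geq0,
\end{equation}
where $A_\pm$ have spectral radius less than one. The number $R$ and the sizes of all matrices can be chosen independently of $(w,z)$. Conversely, every sequence \eqref{tails} is square summable.

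Such sequences are described by a fixed number of parameters, and the bound on the spectral radius is a semialgebraic condition on them. By the Cayley--Hamilton theorem, a linear combination of a given number of such sequences and their translates vanishes as soon as a bounded number of its entries vanish. Hence the eigenvalue equation, the linear independence of $k$ solutions, and the Bose or Fermi symmetry are all first order statements about the parameters. By the Tarski--Seidenberg theorem \cite[Ch.~2]{BCR}, $M_k$ is semialgebraic.

For fixed $w$ there are only countably many eigenvalues, and a countable semialgebraic set is finite. So $M$ has finite fibers over $w$ and empty interior in the torus. It therefore lies in the zero set of a non-zero polynomial in $(w,z)$, and \eqref{P} is well defined. Moreover, every infinite semialgebraic subset of $M$ projects onto a set containing an interval of momenta. In particular, $\Gamma$ binds exactly if $M$ is infinite.

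An isometry commuting with translations acts separately at each momentum. So a walk $V$ reproduces the molecule if and only if, for almost all $w$ and each $(w,z)\in M_k$, the number $z$ is an eigenvalue of $V(w)$ of multiplicity at least $k$. For the ``if'' part one maps measurably chosen orthonormal eigenvectors to each other.

Suppose that such a $V$ exists. Then $\det(z-V(w))$ and its first $\mu_j-1$ derivatives in $z$ vanish at infinitely many points of the irreducible curve $P_j=0$. Hence $P$ divides $\det(z-V(w))$. This gives (ii), and shows that $V$ has at least $m$ states. Condition (i) follows from Gauss' lemma for monic polynomials over $\Cx[w,w^{-1}]$. If $V$ has neighborhood size $L$, its eigenvalues satisfy
\begin{equation}\label{growth}
  \abs z\leq{\rm const}\cdot\max\bigl(\abs w^L,\abs w^{-L}\bigr),\quad w\in\Cx\setminus\{0\}.
\end{equation}
For the roots of $P$, this bound is equivalent to the condition on the $a_k$ in Theorem~\ref{thm:crit}, by Vieta's formulas and the estimate $\abs z\leq2\max_k\abs{a_k}^{1/k}$.

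Conversely, let (i), (ii) and \eqref{growth} hold for $P$. Then they hold for each monic irreducible factor. The lemma in the next appendix gives a walk for each factor, and the direct sum with multiplicities $\mu_j$ completes the proof of Theorem~\ref{thm:crit}.

\papsection D{A Realization Lemma}
We prove the following claim. {\it Let $P$ be an irreducible polynomial of the form \eqref{P}, which satisfies (i), (ii) and \eqref{growth}. Then $P=\det(z-V(w))$ for a walk $V$ with $m$ states and neighborhood size $L$.} The method is adapted from \cite{Hanselka}. For the facts on Riemann surfaces see \cite{Forster}.

Let $\mathcal X$ be the compact Riemann surface of $P$, and $g_{\mathcal X}$ its genus. On it $w$ and $z$ are meromorphic functions, and $w$ has degree $m$. The map $(w,z)\mapsto(1/\overline w,1/\overline z)$ fixes infinitely many points of the irreducible curve $P=0$. It therefore preserves the curve and induces an antiholomorphic involution $\iota$ of $\mathcal X$. By (ii) and continuity, $\iota$ fixes all points over $\abs w=1$. The fixed set of $\iota$ is a smooth curve, whereas at a point of ramification index $e$ the preimage of the circle consists of $2e$ rays. So $w$ is unramified over the circle.

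The ramification divisor of $w$ thus has the form $D+\iota D$, where $D$ is its part over $\abs w<1$. By the Riemann--Hurwitz formula $\deg D=m+g_{\mathcal X}-1$. Let $\mathcal K$ be the space of meromorphic functions with poles bounded by $D$. By Riemann's inequality $\dim\mathcal K\geq m$.

For $h\in\mathcal K$ put $h^*=\overline{h\circ\iota}$. Let $\Tr$ denote the sum over a fiber of $w$, which turns meromorphic functions into rational functions of $w$. For $h,k\in\mathcal K$, the product $h^*k$ has a pole of order at most $e-1$ at a point of ramification index $e$. Hence $\Tr(h^*k)=o(\abs{w-w_0}^{-1})$ near every $w_0$, and it is $o(\abs w)$ at infinity. So it has no poles and is constant. For $\abs w=1$ it equals the sum of $\overline hk$ over the $m$ points of the fiber.

It follows that $\Tr(h^*k)$ is a scalar product on $\mathcal K$. It is definite, because a function of norm zero vanishes on all fibers over the circle. Evaluation on any such fiber is an isometry $\mathcal K\to\Cx^m$. Hence $\dim\mathcal K=m$, and the evaluation is unitary. Choose an orthonormal basis $h_1,\ldots,h_m$ and set
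\begin{equation}
  V_{jk}(w)=\Tr(h_j^*\,z\,h_k).
\end{equation}
For $\abs w=1$ this matrix is unitarily equivalent to the diagonal matrix of the values of $z$ on the fiber. So it is unitary with characteristic polynomial $P$. By \eqref{growth} and the estimate above, $V_{jk}$ has no poles for $w\neq0,\infty$, and poles of order at most $L$ at these two points. This proves the claim.

\papsection E{The collision phase}
Here we prove Theorem~\ref{thm:phase}. By complex conjugation we may assume $0<g\leq\pi$. We have $G=e^{ig}G_0$. The eigenvalues of $JG$ are $e^{ig},e^{ig},-e^{ig}$, so \eqref{rankone} is impossible and $\Gamma$ binds.

Put $\nu=\omega-g$ and $\xi=\cos p$. In this appendix \eqref{Q} is evaluated at $\nu$, that is,
\[
  Q=u+iS,\quad u=c^2(\cos\nu-\xi),\quad S=s^2\sin\nu .
\]
Then $q=2e^{-i\nu}Q$ and $e^{i\theta}=e^{i\nu}Q/\overline Q$. On the torus $q$ vanishes only at $\alpha=\beta=e^{-ig}$, so all $\mu_j=1$. With
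\[
  \delta=\cos\omega-\cos\nu=-2\sigma\sin(\nu+\tfrac g2),
\]
the function \eqref{Phi} becomes
\begin{align}
  \Phi(\omega,\xi)&=u^3+(2s^2\cos\nu+\delta)u^2-S^2u+\delta S^2\label{cubic}\\
   &=u\bigl(u-2s^2\sin^2\tfrac\nu2\bigr)\bigl(u+2s^2\cos^2\tfrac\nu2\bigr)\nonumber\\
   &\qquad+\delta(u^2+S^2).\label{cubic2}
\end{align}
It satisfies $\Phi(\omega+\pi,-\xi)=-\Phi(\omega,\xi)$.

{\it Step 1: The roots at $p=0$.} With $T=\tan\frac\nu2$ we have $Q=(is^2-c^2T)\sin\nu$ at $\xi=1$. Hence $e^{i\theta}$ is a positive multiple of $-(s^2-c^2T^2+iT)^2$, and
\begin{equation}\label{p0}
\begin{split}
  \Phi(\omega,1)={}&8\sin^2\tfrac\nu2\cos^4\tfrac\nu2\\
   &\times\bigl[s^2T^2-(\sigma+\tau T)^2(s^4+c^4T^2)\bigr].
\end{split}
\end{equation}
This is never identically zero. For the rest of this step let $g<\pi$. At $\omega=0$ we have $T=-\sigma/\tau$, so $\Phi(0,1)>0$. For $\xi<1$, Eq.~\eqref{Phi} gives $\Phi(0,\xi)\geq\abs Q^2c^2(1-\xi)>0$. Thus
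\begin{equation}\label{axis}
  \Phi(0,\xi)>0>\Phi(\pi,\xi),\qquad -1\leq\xi\leq1 .
\end{equation}

The function \eqref{p0} has a double root at $\omega=g$ and no root at $\nu=\pi$. Substituting $T=(s^2/c^2)\tan\kappa$, we see that the other roots are the solutions of $h(\kappa)=\pm s$, where
\[
  h(\kappa)=\frac{c^2\sigma}{\sin\kappa}+\frac{s^2\tau}{\cos\kappa}.
\]
On $(-\frac\pi2,0)$ the function $h$ decreases from $+\infty$ to $-\infty$ with $h'<0$, and it vanishes where $\omega=0$. This gives one simple root in $(g-\pi,0)$ and one simple root $\omega_1\in(0,g)$. On $(0,\frac\pi2)$ it is positive and strictly convex, and it diverges at both ends. Its minimum is $\bigl((c^2\sigma)^{2/3}+(s^2\tau)^{2/3}\bigr)^{3/2}$, attained at
\begin{equation}\label{Tstar}
  T_*^3=\frac{\sigma s^4}{\tau c^4}.
\end{equation}
So there are two further roots, counted with multiplicity, exactly if the second inequality in \eqref{astroid} holds. They bound an interval which contains $T_*$ and on which $\Phi\geq0$. By \eqref{axis} this interval does not contain $\omega=\pi$, i.e., $T=\tau/\sigma$. Both roots therefore lie in $(\pi,\pi+g)$ if $T_*>\tau/\sigma$, and otherwise in $(g,\pi)$. The condition $T_*>\tau/\sigma$ means $\sigma s>\tau c$, or $\sigma>c$. We have shown:

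\smallskip\noindent$(*)$ {\it At $p=0$ there are three roots on the lower half circle if $\sigma>c$ and the second inequality in \eqref{astroid} holds. Otherwise there is exactly one.}\smallskip

{\it Step 2: All roots of $F$ belong to the molecule curve.} Factor $\Phi$ into irreducibles in $\Cx[\xi,z,z^{-1}]$. Its leading coefficient in $\xi$ is constant, so each factor involves $\xi$. Call a factor occupied if it vanishes at infinitely many points of $M$. In the variables $(w,z)$, the zero set of a factor is one irreducible curve, or two curves exchanged by $w\mapsto1/w$. The set $M$ is invariant under this map and lies in $F=0$. So the curves $P_j=0$ are exactly the components of the occupied factors. We show that all factors are occupied.

In terms of $\eta=u/S$, Eq.~\eqref{cubic} reads
\begin{align*}
  \Phi&=s^4\sin^3\nu\,\bigl(B_1(\eta)\cot\nu+B_0(\eta)\bigr),\\
  B_1&=2(s^2-\sigma^2)\eta^2-2\sigma^2,\\
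  B_0&=s^2\eta(\eta^2-1)-2\sigma\tau(\eta^2+1).
\end{align*}
The symmetry $(\xi,z)\mapsto(-\xi,-z)$ of $M$ fixes $\eta$ and generates the Galois group of $\Cx(z)$ over $K=\Cx(\cot\nu)$. Hence the product of the occupied factors, made monic in $\eta$, is a divisor of $B_1\cot\nu+B_0$ over $K$. It is not constant, because $\Gamma$ binds. If $B_0$ and $B_1$ are coprime, then $B_1\cot\nu+B_0$ is irreducible over $K$, being linear in $\cot\nu$, and we are done.

A common root $\eta_0$ must satisfy
\[
  (s^2-\sigma^2)\eta_0^2=\sigma^2,\qquad(2\sigma^2-s^2)\eta_0=2\sigma\tau .
\]
Eliminating $\eta_0$, we find that this requires
\begin{equation}\label{special}
  \sigma^2=s^2-s^4/4 .
\end{equation}
Then $g<\pi$, and $\eta_0$ is unique and positive. The polynomial splits over $K$ into $\eta-\eta_0$ and an irreducible quadratic. The linear factor is occupied. Indeed, for $\eta=\eta_0$ and small $\nu>0$ we have $\abs\xi<1$, $\sin\omega>0$, and $e^{i\theta}=e^{i\nu}(\eta_0+i)/(\eta_0-i)$ has positive imaginary part.

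For the quadratic factor consider the two zeros of \eqref{Pi}. They differ from $1$, because $s^2\Pi(1)^2$ is the value of $F$ at $\alpha=\beta=1$, which is not zero by \eqref{axis}. They are distinct, since otherwise $G'$ would be diagonal, and $q=(1-G_{11})(1-\beta G'_{22})$ would vanish at a point of the torus with $\alpha=1$. So there are two persistent eigenvalues on the line $\omega=p$, $0<p<\pi$, and each lies on an occupied factor. On this line $u-\eta_0S$ is a linear combination of $\cos p$ and $\sin p$, which by \eqref{axis} does not vanish at $p=0$. It has at most one zero in $(0,\pi)$. So the quadratic factor is occupied as well.

{\it Step 3: Necessity of \eqref{astroid}.} Suppose the molecule is a walk. By Step 2 and Theorem~\ref{thm:crit}, $F$ has no resonances. Now $F$ vanishes at $(w,z)=(1,e^{ig})$, so it has a root near $e^{ig}$ for all $w$ near $1$. For $w\neq1$ we have $q\neq0$ there, and \eqref{Phi} forces $\abs f\leq s^2$. In the limit $f=s^2-2\sigma^2$. Hence $\sigma\leq s$, and in particular $g<\pi$.

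The constant term of $F$ is $s^2+(c^2-s^2)e^{ig}\neq0$. Since $\Phi$ is real, the coefficient of $\zeta^6$ is not zero either. So there are six roots for each $p$, all on the unit circle. By \eqref{axis} they never cross the real axis. The symmetry $(w,z)\mapsto(-w,-z)$ exchanges the half circles, so there are three roots on each. By $(*)$ this gives the remaining conditions in \eqref{astroid}.

{\it Step 4: Sufficiency of \eqref{astroid}.} Assume \eqref{astroid}, and let $-1<\xi<1$. At $\nu=0$ we have $u>0$ and
\[
  \Phi(g,\xi)=u^2\bigl(u+2s^2-2\sigma^2\bigr)>0 .
\]
We shall find a point $\omega\in(0,g)$ with $\Phi(\omega,\xi)<0$. Together with \eqref{axis} this gives three distinct roots in $(0,\pi)$, and by symmetry three in $(-\pi,0)$.

Let $\nu_*=2\arctan T_*-\pi\in(-\pi,0)$. By Step 1 and the symmetry, $\Phi\leq0$ at $\nu=\nu_*$, $\xi=-1$. There $u$ has the value $u_*=2c^2\cos^2\frac{\nu_*}2$. From \eqref{Tstar} and $\sigma s>\tau c$ we get $T_*>s/c$, which means $u_*>2s^2\sin^2\frac{\nu_*}2$. So the first term in \eqref{cubic2} is positive, and $\delta$ must be negative. Hence $-g/2<\nu_*<0$.

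At $\nu=\nu_*$ the cubic \eqref{cubic} is negative at $u=0$, and by Descartes' rule it has exactly one positive root. It is therefore negative for $0\leq u<u_*$. This provides the required point for $-1<\xi\leq\cos\nu_*$. For $\cos\nu_*<\xi<1$ we take $\nu=-\arccos\xi\in(-g/2,0)$. There $u=0$ and $\Phi=\delta S^2<0$.

By continuity all six roots lie on the circle also for $\xi=\pm1$. By Step 2, $P$ is a constant multiple of $z^6F$. Since $\alpha^j\beta^k=w^{j-k}z^{-j-k}$, Theorem~\ref{thm:crit} applies with $m=6$ and $L=1$.

{\it Step 5: Exponential tails.} Let $\sigma<s$, and let \eqref{astroid} fail. At $p=0$ there are two persistent eigenvalues on the upper half circle. One is $e^{ig}$, where $q=0$ and $\abs f=\abs{s^2-2\sigma^2}<s^2$. The other is $e^{i\omega_1}$ from Step 1. It has $-s/c<-\sigma/\tau<T<0$, and $\sin\theta$ is a positive multiple of $-T(s^2-c^2T^2)>0$, so \eqref{disp} holds.

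Suppose that the molecule is reproduced by a translation invariant unitary $V$ with finitely many internal states and exponentially decaying jump amplitudes. Then $V(e^{ip})$ is analytic, and by Rellich's theorem its eigenvalues can be labeled as analytic functions of $p$ on the whole real line \cite[Ch.~II]{Kato}. Two of these functions start at $e^{ig}$ and $e^{i\omega_1}$, and are roots of $F$ along a sequence $p\to0$. By the identity theorem they are roots of $F$ for all $p$, and by \eqref{axis} they stay on the upper half circle. As they are different analytic functions, $F$ has at least two roots there at $p=\pi$, counted with multiplicity. By symmetry it has at least two roots on the lower half circle at $p=0$. This contradicts $(*)$.

\papsection F{Generic collision coins}
Finally we prove Theorem~\ref{thm:gen}. We first exhibit a coin $G$ for which $F$ is irreducible in $\Cx[\alpha,\beta]$. Take $G=e^{ig}G_0$ with $g>0$ and $0<\sigma<c$, avoiding the value \eqref{special}. By Step 2 above, the cubic \eqref{cubic} is irreducible over $K$, and so also over the quadratic extension $\Cx(z)$. Its leading coefficient is constant, and $F$ has a non-zero constant term. Hence $F$ is not a product of two non-constant symmetric polynomials in $\alpha,\beta$. If it were reducible, it would thus be divisible by $\alpha-\beta$, or be of the form $H(\alpha,\beta)H(\beta,\alpha)$. On the diagonal $\alpha=\beta$ it would then be zero or a square. But there it has the simple root $\omega_1$.

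In this example $F$ has exact degree three in each variable. Among the forms of bidegree $(3,3)$ the reducible ones are a closed algebraic set. The coefficients of $F$ are real analytic functions on the connected group $U(3)$. Therefore the following hold outside a closed null set: $F$ is irreducible, its constant term $s^2+G_{33}$ is not zero, and $G-J$ has rank at least two. We call such $G$ generic.

A generic $G$ binds by Theorem~\ref{thm:bind}. The polynomials $q$ and $n$ are coprime, since a common factor would divide $F$ twice. So $q$ has only finitely many zeros on the torus, and all $\mu_j=1$. Hence $P$ divides $z^6F/(s^2+G_{33})$ and has Laurent coefficients. By the symmetry of $M$, the function $z^{-m}P$ is invariant under $(w,z)\mapsto(-w,-z)$, so it is a Laurent polynomial in $\alpha,\beta$. Irreducibility now gives
\[
  P=z^6F/(s^2+G_{33}).
\]
With Theorem~\ref{thm:crit} this proves the criterion, as well as $m=6$ and $L=1$.

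The example above is generic, and by Theorem~\ref{thm:phase} it has a resonance. Both properties are stable under small changes of $G$. This gives an open set on which the molecule is not a walk.

For the other alternative start from
\[
  G_1=\begin{pmatrix}c^2&\sqrt{1-c^4}&0\\-\sqrt{1-c^4}&c^2&0\\0&0&1\end{pmatrix}.
\]
Here $q=n=2\zeta f$, so $q\mp\zeta n=2\zeta f\,(1\mp\zeta)$. At $z=1$ we have $f\geq s^2$, and at $z=-1$ we have $f\leq-s^2$. Thus $q-\zeta n$ has no zero on the compact subset $f\leq-s^2$ of the torus, and $q+\zeta n$ has none on the subset $f\geq s^2$. The same is true for all $G$ in a neighborhood of $G_1$.

Take a generic $G$ in this neighborhood. Since $A$ is a contraction, $q$ has no zero with $\abs w=1$ and $\abs\zeta<1$. For all but finitely many $w$ it has none with $\abs\zeta=1$ either. For these $w$ the function $e^{-i\theta}=\zeta n/q$ is a Blaschke product of degree three in $\zeta$. So three points with $e^{i\theta}=1$ alternate on the circle with three points with $e^{i\theta}=-1$. At the former $4\Phi=\abs q^2(f+s^2)>0$, and at the latter $4\Phi=\abs q^2(f-s^2)<0$. Hence all six roots of $F$ lie on the unit circle, and by continuity this holds for every $w$. The molecule is therefore a walk for all generic $G$ near $G_1$, and these form a non-empty open set.

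\begin{thebibliography}{99}
\bibitem{molecules} A.~Ahlbrecht, A.~Alberti, D.~Meschede, V.~B. Scholz, A.~H. Werner, and R.~F. Werner, {\it Bound molecules in an interacting quantum walk}, arXiv:1105.1051; published as {\it Molecular binding in interacting quantum walks}, New J. Phys. {\bf14}, 073050 (2012).
\bibitem{Thirring} A.~Bisio, G.~M. D'Ariano, P.~Perinotti, and A.~Tosini, Phys. Rev. A {\bf97}, 032132 (2018).
\bibitem{Solutions} A.~Bisio, G.~M. D'Ariano, N.~Mosco, P.~Perinotti, and A.~Tosini, {\it Solutions of a two-particle interacting quantum walk}, arXiv:1804.08508.
\bibitem{Aleiner} I.~L. Aleiner, {\it Bethe ansatz solutions for certain periodic quantum circuits}, arXiv:2107.05715.
\bibitem{Morvan} A.~Morvan et al., Nature {\bf612}, 240 (2022), arXiv:2206.05254.
\bibitem{Mittal} V.~Mittal and T.~Sowi\'nski, {\it Discrete time quantum walk of locally interacting walkers}, arXiv:2510.26612.
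\bibitem{Sengupta} K.~Sengupta, A.~Verma, T.~Chandra, and C.~M. Chandrashekar, {\it Interaction selection rules in two-particle discrete-time quantum walks}, arXiv:2612.13429.
\bibitem{Schur} C.~Cedzich, T.~Geib, F.~A. Gr\"unbaum, L.~Vel\'azquez, A.~H. Werner, and R.~F. Werner, {\it Quantum walks: Schur functions meet symmetry protected topological phases}, arXiv:1903.07494.
\bibitem{Saigo} H.~Saigo and H.~Sako, {\it Space-homogeneous quantum walks on $\Ir$ from the viewpoint of complex analysis}, arXiv:1802.01837.
\bibitem{Hanselka} C.~Hanselka, {\it Characteristic polynomials of symmetric matrices over the univariate polynomial ring}, arXiv:1610.06634.
\bibitem{AM} J.~Agler and J.~E. McCarthy, {\it Distinguished varieties}, Acta Math. {\bf194}, 133 (2005).
\bibitem{Karski} M.~Karski et al., Science {\bf325}, 174 (2009).
\bibitem{Schreiber} A.~Schreiber et al., Science {\bf336}, 55 (2012).
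\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1995).
\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, {\it Real Algebraic Geometry} (Springer, 1998).
\bibitem{Forster} O.~Forster, {\it Lectures on Riemann Surfaces} (Springer, 1981).
\end{thebibliography}

\end{document}
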